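\documentclass[12pt]{iopart}

\usepackage{iopams}
\usepackage{hyperref}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\trc}{\mathrm{tr}\,}
\newcommand{\Reff}{{\cal R}_\mathrm{eff}}
\newcommand{\rdet}{\rho_\mathrm{det}}
\newcommand{\biso}{\beta_\mathrm{iso}}

\begin{document}

\title{Sharp Bounds on the Detectability of Gravitational-Wave Bursts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the energy spectrum of a gravitational-wave burst fixes
its detection range.  For mass-quadrupole emission of any bandwidth and
polarization, observed by any network of interferometers, we prove that the
spectrum fixes the sensitive volume to within a factor
$8\sqrt{15}/(7\pi)=1.409$, and that no smaller factor is valid.  For one
detector we give a formula for the range that is accurate to $0.2\%$ for every
such burst.  We also give bounds for higher multipoles and for cosmological
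sources.
\end{abstract}

\section{Introduction}

The reach of a search for gravitational-wave transients is usually quoted as
an effective range $\Reff$ \cite{FiCh:93}.  Suppose that randomly oriented
sources fill space with rate density $\dot{{\cal N}}$, and that a source is
detected when its expected matched-filter signal-to-noise ratio (SNR) exceeds
$\rdet$.  The range is defined by writing the detection rate as
\begin{equation}\label{eqn:rate}
\dot{N} = \frac{4}{3}\pi \Reff^3 \, \dot{{\cal N}} \, .
\end{equation}
For a burst of unknown waveform the standard estimate is Sutton's rule of
thumb \cite{Su:13}, which underlies the burst ranges in the LIGO-Virgo-KAGRA
observing scenarios \cite{Ab:20}:
\begin{equation}\label{eqn:sutton}
\Reff = \beta \left(\frac{G}{\pi^2c^3}
        \frac{E_\mathrm{GW}}{S(f_0)f_0^2\rdet^2}\right)^{1/2} ,
\qquad \beta\simeq\frac{1}{\sqrt{2}} \, .
\end{equation}
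Here $E_\mathrm{GW}$ is the energy radiated in a narrow band around $f_0$, and
$S$ is the one-sided noise spectrum of a single detector.  The value of $\beta$
rests on numerical integration for three emission patterns: $0.665$ for
isotropic unpolarized emission, $0.698$ for a rotating system, and $0.745$ for
axisymmetric motion.

Several related results are known.  Flanagan and Hughes \cite{FlHu:98} showed
that the angle average of $\rho^2$ depends only on the energy spectrum, for any
bandwidth and redshift.  The range, however, is set by the average of $\rho^3$,
which also depends on the emission pattern.  O'Shaughnessy, Vaishnav, Healy and
Shoemaker \cite{OS:10} isolated this dependence in a beaming factor, equal to
$\sqrt{5/2}\,\beta$.  They evaluated it for simulated black-hole mergers, with
one detector and with an isotropic network, and found it to be close to one.
Network volumes are studied in \cite{Sc:11} and cosmological ranges in
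\cite{Ch:21}.  All of these range calculations start from a specified pattern.
They do not tell us how wrong (\ref{eqn:sutton}) can be for a source such as a
three-dimensional supernova, whose spectrum is broad and whose pattern changes
with time and frequency.

In this note we answer that question.  For detectors with noise spectra
$S_\alpha$ we write
\begin{equation}\label{eqn:rstar}
\fl\qquad
\Reff=\beta\, r_* \, , \qquad
r_*^2=\sum_\alpha r_\alpha^2 \, , \qquad
r_\alpha^2=\frac{G}{\pi^2c^3\rdet^2}
   \int_0^\infty\!\frac{df}{f^2S_\alpha(f)}\frac{dE_\mathrm{GW}}{df} \, ,
\end{equation}
which reduces to (\ref{eqn:sutton}) for a narrow band and one detector.  Our
main result is that \emph{every} mass-quadrupole burst has
\begin{eqnarray}
0.6645\le\beta\le0.7449 & \qquad\mbox{for one detector,} \label{eqn:main1}\\
0.6325\le\beta\le0.7449 & \qquad\mbox{for any network.} \label{eqn:main2}
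\end{eqnarray}
The decimals are rounded values of closed-form constants, and none of the four
can be improved.  For one detector we also find what determines the position of
$\beta$ in its interval:
\begin{equation}\label{eqn:main3}
\beta = 0.74345\,{\cal G}^{1/3}\,(1+\Delta) \, , \qquad |\Delta|<0.002 \, .
\end{equation}
Here ${\cal G}$ is an explicit function of five eigenvalues that describe how
the noise-weighted energy is shared among the quadrupole modes.  The lower
bounds in (\ref{eqn:main1}) and (\ref{eqn:main2}) follow quickly from the
mean-square identity of \cite{FlHu:98} and convexity.  The upper bounds and
(\ref{eqn:main3}) are, to our knowledge, new.

We first separate the SNR into a part fixed by the energy spectrum and a factor
that depends on the orientation of the source.  Next we bound the moments of
this factor over all emission patterns.  We then deduce
(\ref{eqn:main1})--(\ref{eqn:main3}), together with bounds for higher
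multipoles and for cosmological populations, and close with an example.
Throughout, the detectors have independent stationary noise and arms much
shorter than the wavelength, and $0<r_*<\infty$.

\section{Relating $dE_\mathrm{GW}/df$ to Signal-To-Noise Ratio}
\label{sec:snr}

Let ${\cal Q}$ be the five-dimensional space of real symmetric traceless
$3\times3$ matrices, with inner product $A\cdot B=\trc(AB)$ and orthonormal
basis $E_1,\ldots,E_5$.  We write $R[A]=RAR^T$ for the action of a rotation.
Let $P_n$ be the orthogonal projection of ${\cal Q}$ onto the plane of tensors
transverse to the unit vector $n$.  Angle brackets denote uniform averages over
directions or rotations.

In the frame of the source, the wave at distance $r$ in direction $m$ is
$h=H(m,t)/r$, where $H(m,t)\in P_m{\cal Q}$.  Since
$|h|^2=2(h_+^2+h_\times^2)$, the flux is $c^3|\dot h|^2/(32\pi G)$.  Parseval's
theorem then gives the one-sided energy spectrum
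\begin{equation}\label{eqn:dEdf}
\frac{dE_\mathrm{GW}}{df}=\frac{\pi^2c^3}{G}f^2\,\av{|\tilde H(m,f)|^2}_m \, .
\end{equation}

Now give the source an orientation $R$, and let the wave reach the detectors
along $n$.  For any tensor field $U$ on the sphere put $U^R(n)=R[U(R^{-1}n)]$.
The network SNR is
\begin{equation}\label{eqn:snr}
\rho^2=\frac{4}{r^2}\sum_\alpha\int_0^\infty\!df\,
       \frac{|D_\alpha\cdot\tilde H^R(n,f)|^2}{S_\alpha(f)} \, ,
\end{equation}
where each detector tensor $D_\alpha$ is a rotated copy of
$\frac12\mathrm{diag}(1,-1,0)$.  Time delays contribute only phases and drop
out.  An opening angle $\zeta\neq\pi/2$ is included by replacing $S_\alpha$
with $S_\alpha/\sin^2\zeta$.  We may write $P_nD_\alpha=F_\alpha
e_\alpha/\sqrt2$, where $e_\alpha$ is a unit tensor in $P_n{\cal Q}$ and
$F_\alpha^2=F_{+\alpha}^2+F_{\times\alpha}^2$ is the antenna power pattern.

Consider a real transverse traceless field $U$ with $\av{|U|^2}=1$, and a unit
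tensor $e\in P_n{\cal Q}$.  When $R$ is uniformly distributed, so is
$m=R^{-1}n$.  A further rotation about $n$ leaves $m$ unchanged and turns
$U^R(n)$ within the plane $P_n{\cal Q}$.  Therefore
\begin{equation}\label{eqn:YU}
Y_U\equiv2\,(e\cdot U^R(n))^2=2\,|U(m)|^2\cos^2 2\psi \, ,
\end{equation}
where $\psi$ is uniform and independent of $m$.  The distribution of $Y_U$ does
not depend on $e$ or $n$, and its mean is one.

The tensors $D_\alpha$ are real, so the real and imaginary parts of $\tilde H$
contribute separately to (\ref{eqn:snr}).  At each frequency, each part is a
multiple of a field $U$ of the kind just considered.  Using (\ref{eqn:dEdf}) to
add up the coefficients, we obtain
\begin{equation}\label{eqn:factor}
\fl\qquad
\frac{\rho^2}{\rdet^2}=\frac{r_*^2}{r^2}\,F^2(n)\,Y \, , \qquad
F^2=\sum_\alpha\frac{r_\alpha^2}{r_*^2}F_\alpha^2 \, , \qquad
Y=\int\!d\mu\;Y_U \, .
\end{equation}
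Here $\mu$ is a probability measure on the choice of detector, frequency, and
real or imaginary part.  It depends on $n$ but not on $R$.  (Directions with
$F=0$ give no signal and can be ignored.)  We call $Y$ the orientation factor.
The identity $\av{Y}_R=1$ is the result of \cite{FlHu:98} at a fixed sky
position.

\section{Relating the Orientation Factor to the Emission Pattern}

The range involves $\av{Y^{3/2}}_R$.  We treat $\av{Y^{s/2}}_R$ for every
$s>0$, because the other moments are needed for cosmological sources.

A mass-quadrupole burst is one with $H(m,t)=P_mA(t)$, where $A(t)\in{\cal Q}$
is arbitrary.  In the quadrupole formula, $A$ is $2G/c^4$ times the second
derivative of the traceless quadrupole moment.  The average of $P_m$ commutes
with rotations and has trace 2, so it equals $2/5$ times the identity.  The
fields in (\ref{eqn:factor}) are thus $U=\sqrt{5/2}\,P_mQ$ with $|Q|=1$, and
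(\ref{eqn:YU}) becomes
\begin{equation}\label{eqn:YQ}
Y_Q=5\,(e\cdot R[Q])^2=5\,|P_mQ|^2\cos^2 2\psi \, .
\end{equation}

\subsection{Isotropic emission}
\label{sec:iso}

Isotropic unpolarized emission is the case $Y\equiv1$.  Quadrupole bursts with
any prescribed spectrum come arbitrarily close to it.  Take five copies of one
pulse,
\begin{equation}
A(t)=\frac{1}{\sqrt5}\sum_{j=1}^5 g(t-jT)\,E_j \, .
\end{equation}
Then $|\tilde A|^2=|\tilde g|^2$, so the spectrum does not depend on $T$.  As
$T\to\infty$ the cross terms between different pulses in (\ref{eqn:snr}) vanish
by the Riemann--Lebesgue lemma.  Since $\sum_j(e\cdot R[E_j])^2=1$, it follows
that $Y\to1$ uniformly in $R$ and $n$.

\subsection{Single-mode quadrupole emission}
\label{sec:single}

Up to rotation and scale, a tensor $Q$ is determined by its shape parameter
\begin{equation}
x=\frac{\sqrt6\,\trc Q^3}{|Q|^3}\in[-1,1] \, .
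\end{equation}
Axisymmetric tensors have $x=\pm1$, and $\mathrm{diag}(1,-1,0)$ has $x=0$.  For
$Q$ of any norm we can therefore write
\begin{equation}\label{eqn:Phi}
\Phi(Q)\equiv5^{s/2}\av{|e\cdot R[Q]|^s}_R=|Q|^sK_s(x) \, ,
\end{equation}
so that $\av{Y_Q^{s/2}}=K_s(x)$.  The function $K_s$ is even, positive and
continuous on $[-1,1]$.  We will show that it is monotonic on $[0,1]$, by
deriving a differential equation and applying a maximum principle.

Let $C_{ijk}=\trc(E_iE_jE_k)$, which is symmetric in its indices.  Let
${\cal C}=C_{ijk}\partial_i\partial_j\partial_k$, where the derivatives are
with respect to the components of $Q$ and repeated indices are summed.  For a
fixed tensor $e'$ and any function $\phi$,
\begin{equation}
{\cal C}\,\phi(e'\cdot Q)=\trc({e'}^3)\,\phi'''(e'\cdot Q) \, .
\end{equation}
A transverse traceless unit tensor has eigenvalues $0$ and $\pm1/\sqrt2$, so
its cube is traceless.  The function $\Phi$ is an average of functions of
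$e'\cdot Q$ with $e'=R^{-1}[e]$.  Hence, in the sense of distributions,
\begin{equation}\label{eqn:pde}
{\cal C}\Phi=0 \, .
\end{equation}

We express (\ref{eqn:pde}) in the invariants $a=\frac12\trc Q^2$ and
$b=\frac13\trc Q^3$, whose gradients are $Q$ and $B=Q^2-\frac23a\mathbf{1}$.
The Cayley--Hamilton identity $Q^3=aQ+b\mathbf{1}$ gives
\begin{equation}
\fl\qquad
\trc(Q^2B)=\frac23a^2 \, , \qquad \trc(QB^2)=ab \, , \qquad
\trc B^3=3b^2-\frac29a^3 \, .
\end{equation}
Rotational invariance gives $C_{iik}=0$ and
$C_{ijk}C_{ijl}=\frac{7}{12}\delta_{kl}$.  To fix the constant, take $Q$
diagonal with entries $q_1,q_2,q_3$.  The $5\times5$ matrix $\trc(E_iE_jQ)$
then has eigenvalues $-q_1/2$, $-q_2/2$, $-q_3/2$ and $\pm|Q|/\sqrt6$, and
their squares sum to $\frac{7}{12}|Q|^2$.  The chain rule now yields
\begin{eqnarray}
{\cal C}\Phi & = & 3b\,\Phi_{aaa}+2a^2\Phi_{aab}+3ab\,\Phi_{abb}
      +\left(3b^2-\frac29a^3\right)\Phi_{bbb} \nonumber\\
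 & & {}+7a\,\Phi_{ab}+\frac{21}{2}b\,\Phi_{bb}+\frac{35}{6}\Phi_b \, .
\end{eqnarray}
Substitute $\Phi=(2a)^{s/2}K(x)$, where $K=K_s$ and $x^2=27b^2/(4a^3)$.  With
$\vartheta=x\,d/dx$, the operators $b\partial_b$ and $a\partial_a$ act on $K$
as $\vartheta$ and $(s-3\vartheta)/2$.  This gives
\begin{eqnarray}
\frac{b\,{\cal C}\Phi}{(2a)^{s/2}} & = &
   \frac{x^2}{18}(s-3\vartheta)(s-2-3\vartheta)(s-4-3\vartheta)K
   -\frac32xK''' \nonumber\\
 & & {}+\left[3\vartheta^2-\frac32(s+1)\vartheta+\frac{s(s+2)}{2}
   +\frac43\right]\vartheta K \, .
\end{eqnarray}
We cancel the common factor $x$ from this identity between differential
operators, and then impose (\ref{eqn:pde}).  The result is
\begin{eqnarray}
\fl\qquad
(1-x^2)^2K'''+(s-5)x(1-x^2)K'' \nonumber\\
\fl\qquad\quad
 {}-\left[\frac{3s^2-3s+17}{9}(1-x^2)+2(s-1)x^2\right]K'
 =\frac{s(s-2)(s-4)}{27}\,xK \, . \label{eqn:ode}
\end{eqnarray}
Where $|x|<1$, the invariants $a$, $b$ and three rotation angles are smooth
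local coordinates on ${\cal Q}$, so these steps are valid for distributions.
The leading coefficient of (\ref{eqn:ode}) does not vanish on $(-1,1)$.  Hence
$K$ is smooth there and solves (\ref{eqn:ode}) in the ordinary sense.

Set $v=(1-x^2)K'$ and $\gamma=(3s^2-3s-1)/9$, and note that $\gamma\ge-7/36$.
Equation (\ref{eqn:ode}) becomes
\begin{equation}\label{eqn:v}
\fl\qquad
{\cal L}v\equiv(1-x^2)v''+(s-1)xv'-\gamma v=\frac{s(s-2)(s-4)}{27}\,xK \, ,
\end{equation}
with $v(0)=0$ because $K$ is even.  Since $K>0$, we know the sign of the
right-hand side.  For a comparison function we use
\begin{equation}
\fl\qquad
{\cal L}\sqrt{1-x^2}=-\frac{(1+\gamma)(1-x^2)+sx^2}{\sqrt{1-x^2}}
   \le-\min(1+\gamma,s)<0 \, .
\end{equation}
Thus $\omega=\epsilon+\sqrt{1-x^2}$ has ${\cal L}\omega<0$ on $[0,1)$ for a
small enough $\epsilon>0$.

Suppose that $2<s<4$, so that ${\cal L}v<0$ on $(0,1)$, and let $u=v/\omega$.
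At a local minimum of $u$ in $(0,1)$ with $u\le0$ we would have
${\cal L}v=(1-x^2)\omega u''+u{\cal L}\omega\ge0$.  So there is no such
minimum.  If $u(x_0)<0$ for some $x_0\in(0,1)$, this fact and $u(0)=0$ force
$u\le u(x_0)$ on all of $(x_0,1)$.  But then $K'\le\epsilon u(x_0)/(1-x^2)$
there, and $K\to-\infty$ as $x\to1$, which is impossible.  Therefore $u\ge0$.
A zero of $u$ in $(0,1)$ would be a forbidden minimum, so $u>0$.  When
$0<s<2$ or $s>4$ the same argument applies to $-v$.  We have proved that
\begin{equation}\label{eqn:monotone}
\fl\qquad
\mbox{on $[0,1]$, $K_s$ is}\ \left\{\begin{array}{ll}
  \mbox{strictly increasing} & \mbox{for } 2<s<4 \, , \\
  \mbox{strictly decreasing} & \mbox{for } 0<s<2 \mbox{ and for } s>4 \, .
\end{array}\right.
\end{equation}
By continuity in $s$, it is constant for $s=2$ and $s=4$.

It remains to evaluate the endpoints.  For $x=1$ we have
$|P_mQ|^2=\frac34\sin^4\iota$, where $\iota$ is measured from the symmetry
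axis.  Then (\ref{eqn:YQ}) gives
\begin{equation}\label{eqn:K1}
\fl\qquad
K_s(1)=\left(\frac{15}{4}\right)^{s/2}
   \frac{\Gamma(\frac{s+1}{2})\,\Gamma(s+1)}
        {2\,\Gamma(\frac s2+1)\,\Gamma(s+\frac32)} \, , \qquad
K_3(1)=\frac{8\sqrt{15}}{7\pi}=1.40892 \, .
\end{equation}
For $x=0$ the tensor $Q$ is $\sqrt2$ times a detector tensor.  Thus $|P_mQ|^2$
is the power pattern of a single detector,
$F_1^2=m_z^2+\frac14(m_x^2-m_y^2)^2$, and
$K_s(0)=5^{s/2}\av{|\cos2\psi|^s}\av{F_1^s}$.  We use sphero-conal coordinates
$(p,q)\in[0,1]^2$,
\begin{equation}
\fl\qquad
m_x^2=\frac{(1-p)(1+q)}{2} \, , \qquad m_y^2=\frac{(1+p)(1-q)}{2} \, , \qquad
m_z^2=pq \, ,
\end{equation}
in which $F_1=(p+q)/2$.  The pair $(m_x^2,m_z^2)$ has probability density
$1/(2\pi|m_xm_ym_z|)$, and the Jacobian has magnitude $(p+q)/2$.  Hence
\begin{equation}\label{eqn:Fs}
\av{F_1^s}=\frac{1}{2^{s+1}\pi}\int_0^1\!\!\int_0^1
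   \frac{(p+q)^{s+1}\,dp\,dq}{\sqrt{pq(1-p^2)(1-q^2)}} \, .
\end{equation}
For $s=3$ this separates into the beta integrals
$I_j=\int_0^1dp\,p^{j-1/2}(1-p^2)^{-1/2}$.  They satisfy
$I_0=\varpi\equiv\Gamma(\frac14)^2/\sqrt{8\pi}=2.622058$, $I_1=\pi/\varpi$, and
$I_{j+2}=I_j(2j+1)/(2j+3)$.  We find
\begin{equation}\label{eqn:beta1}
\fl\qquad
\beta_1^3\equiv\av{F_1^3}=\frac{2I_0I_4+8I_1I_3+6I_2^2}{16\pi}
   =\frac{\varpi^2}{14\pi}+\frac{3\pi}{10\varpi^2}=0.293401 \, ,
\end{equation}
in agreement with the numerical value $3\times0.0978$ of \cite{Su:13}.  Thus
$\beta_1=0.66449$ and
\begin{equation}\label{eqn:K0}
K_3(0)=\frac{20\sqrt5}{3\pi}\,\beta_1^3=1.39221 \, .
\end{equation}

\subsection{General quadrupole emission}

Define $\kappa_s=K_s(1)$ for $0<s\le4$ and $\kappa_s=K_s(0)$ for $s\ge4$.  By
(\ref{eqn:monotone}), this is the maximum of $K_s$ when $s\ge2$ and its minimum
when $s\le2$.  For $s\ge2$, two applications of Jensen's inequality to
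(\ref{eqn:factor}) give
\begin{equation}\label{eqn:moments}
1=\av{Y}_R^{s/2}\le\av{Y^{s/2}}_R\le\int\!d\mu\,\av{Y_Q^{s/2}}_R
   \le\kappa_s \, .
\end{equation}
For $0<s\le2$ all three inequalities are reversed.  So $\av{Y^{s/2}}_R$ lies
between $1$ and $\kappa_s$ for every mass-quadrupole burst, network and sky
position.

Both limits are sharp for any prescribed spectrum.  The value $1$ is approached
as in section~\ref{sec:iso}.  The value $\kappa_s$ is attained in one detector
by $A(t)=g(t)Q$, with $Q$ of the appropriate shape.  The first inequality in
(\ref{eqn:moments}) holds for all bursts, whatever their multipole content.

\subsection{Higher multipole emission}

Suppose that the burst contains mass and current multipoles with $\ell\le L$.
For each field $U$ in (\ref{eqn:factor}), the combination $U_+-iU_\times$ is
then a sum of the $M=(L+1)^2-4$ spin-weighted harmonics ${}_{-2}Y_{\ell k}$
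with $2\le\ell\le L$ \cite{Th:80}.  The identity
$\sum_k|{}_{-2}Y_{\ell k}|^2=(2\ell+1)/(4\pi)$ and the Cauchy--Schwarz
inequality give $|U|^2\le M$, and hence $\av{|U|^3}\le\sqrt M$.  From
(\ref{eqn:YU}) and convexity,
\begin{equation}\label{eqn:multipole}
\av{Y^{3/2}}_R\le\frac{8\sqrt2}{3\pi}\,\max_U\av{|U|^3}
   \le\frac{8\sqrt2}{3\pi}\sqrt M \, .
\end{equation}
The first inequality is an equality in one detector when $H=g(t)U$ and $U$ is a
maximizer.

The growth with $M$ is correct.  Choose $U_+-iU_\times$ proportional to
$\sum_\ell\sqrt{2\ell+1}\,{}_{-2}Y_{\ell2}$.  Then $|U|=|w(\iota)|/\sqrt M$,
where $w=\sum_{\ell=2}^L(2\ell+1)d^\ell_{22}$ and $d^\ell_{22}$ is a Wigner
function.  This $w$ is a real trigonometric polynomial of degree $L$ with
$|w|\le w(0)=M$.  Bernstein's inequality $|w''|\le L^2M$ gives
$w\ge M(1-L^2\iota^2/2)$.  Since $\sin\iota\ge8\iota/9$ for
$0\le\iota\le\sqrt2/L$, and $M\ge L^2$,
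\begin{equation}\label{eqn:beam}
\fl\qquad
\av{|U|^3}\ge\frac49M^{3/2}\int_0^{\sqrt2/L}\!d\iota\,\iota
   \left(1-\frac{L^2\iota^2}{2}\right)^3
   =\frac{M^{3/2}}{9L^2}\ge\frac{\sqrt M}{9} \, .
\end{equation}

For $L=2$, that is for mixed mass and current quadrupoles, the exact maximum
follows from a theorem of Lieb and Solovej \cite{LiSo:14}.  It states that,
among unit vectors $\chi$ of a given spin, the sphere average of any convex
function of $|\langle m|\chi\rangle|^2$ is largest when $\chi$ is a coherent
state.  Here $|m\rangle$ is the spin coherent state along $m$.  For $L=2$ we
have $|U|^2=5|\langle m|\chi\rangle|^2$ with $\chi$ of spin 2.  The maximum is
therefore attained at $|U|^2=5\cos^8(\iota/2)$, and
\begin{equation}\label{eqn:current}
\max_U\av{|U|^3}=5^{3/2}/7 \, .
\end{equation}

\section{Effective Range}

\subsection{Bounds from the spectrum alone}

By (\ref{eqn:factor}), a source with given $n$ and $R$ is detected out to the
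distance $r_*F\sqrt Y$.  Averaging the enclosed volume and comparing with
(\ref{eqn:rate}) gives\footnote{
If a source is instead detected with probability $p_\mathrm{det}(\rho)$, the
same formula holds with
$\rdet^{-3}=3\int_0^\infty d\rho\,\rho^{-4}p_\mathrm{det}(\rho)$, provided this
integral is finite.}
\begin{equation}\label{eqn:beta}
\beta^3=\av{F^3\av{Y^{3/2}}_R}_n \, .
\end{equation}
For isotropic unpolarized emission this is $\biso^3=\av{F^3}$.  Taking $s=3$ in
(\ref{eqn:moments}), we obtain for every mass-quadrupole burst and every
network
\begin{equation}\label{eqn:sharp}
\biso^3\le\beta^3\le\frac{8\sqrt{15}}{7\pi}\,\biso^3 \, .
\end{equation}
For one detector $\biso=\beta_1$.  This proves (\ref{eqn:main1}), and both ends
are sharp because those of (\ref{eqn:moments}) are.

For a network, $F^2$ is a convex combination of rotated copies of $F_1^2$, each
with mean $2/5$.  Jensen's inequality gives $\sqrt{2/5}\le\biso\le\beta_1$, and
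so
\begin{equation}
\left(\frac25\right)^{3/2}\le\beta^3\le\frac{8\sqrt{15}}{7\pi}
   \left(\frac{\varpi^2}{14\pi}+\frac{3\pi}{10\varpi^2}\right) ,
\end{equation}
which is (\ref{eqn:main2}).  The upper end is attained by one detector.  The
lower end is sharp because $F$ can be constant.  For example, give weight
$r_\alpha^2/r_*^2=2/15$ to each of three detectors with arms along pairs of
coordinate axes, and weight $1/5$ to each of the same three turned by
$45^\circ$ in their planes.  The weighted sum of $2D_\alpha\otimes D_\alpha$ is
then $1/5$ times the identity on ${\cal Q}$, so $F^2=2/5$.

The broadband rule of thumb $\Reff\simeq r_*/\sqrt2$ therefore holds for all
mass-quadrupole sources.  The true range is between $0.939$ and $1.054$ times
this estimate for one detector, and between $0.894$ and $1.054$ times it for a
network.

The lower bounds remain valid for arbitrary multipoles, but the upper bounds do
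not.  From (\ref{eqn:multipole}) and (\ref{eqn:current}), for any network,
\begin{equation}\label{eqn:betaL}
\beta\le\left\{\begin{array}{ll}
   0.8255 & \mbox{mass and current quadrupoles,} \\
   0.707\,[(L+1)^2-4]^{1/6} & \mbox{all multipoles with } \ell\le L \, .
\end{array}\right.
\end{equation}
The first constant is $\beta_1[40\sqrt{10}/(21\pi)]^{1/3}$, and is attained in
one detector.  By (\ref{eqn:beam}), the second bound is attained to within a
factor $2.1$.  The largest gain in range from beaming thus grows as $L^{1/3}$,
and no single constant can serve for all emission patterns.

\subsection{A formula accurate to $0.2\%$}

For a mass-quadrupole burst in one detector, let $\tilde A_i=E_i\cdot\tilde A$
and define
\begin{equation}\label{eqn:sigma}
\sigma_{ij}=\frac{\mathrm{Re}\int_0^\infty df\,\tilde A_i\tilde A_j^*/S}
                 {\int_0^\infty df\,|\tilde A|^2/S} \, .
\end{equation}
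This matrix is positive semidefinite with unit trace.  Its eigenvalues
$\sigma_1,\ldots,\sigma_5$ are the fractions of $r_*^2$ carried by five
orthogonal quadrupole modes.  Equation (\ref{eqn:snr}) gives
$Y=5\,e'\cdot\sigma e'$, where $e'=R^{-1}[e]$.

We reduce this case to that of a single mode by the standard device of writing
a Euclidean norm as a Gaussian moment.  Let $Z\in{\cal Q}$ be a centred
Gaussian tensor with covariance $\sigma$, and let $\mathbb{E}$ denote the
average over $Z$.  Then $e'\cdot Z$ is normal with variance $Y/5$, so that
$\mathbb{E}|e'\cdot Z|^3=\sqrt{8/\pi}\,(Y/5)^{3/2}$.  Averaging over $R$ and
using (\ref{eqn:Phi}) gives the exact relation
\begin{equation}\label{eqn:exact}
\beta^3=\beta_1^3\sqrt{\frac\pi8}\;
        \mathbb{E}\left[\,|Z|^3K_3(x(Z))\,\right] .
\end{equation}
By (\ref{eqn:monotone}), the factor $K_3$ lies between (\ref{eqn:K0}) and
(\ref{eqn:K1}), which differ by only $1.2\%$.  What remains is
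${\cal G}\equiv\sqrt{\pi/8}\;\mathbb{E}|Z|^3$, and this depends only on the
eigenvalues of $\sigma$.  To evaluate it we put $y=|Z|^2/2$ in
\begin{equation}
y^{3/2}=\frac{3}{4\sqrt\pi}\int_0^\infty\frac{dt}{t^{5/2}}
        \left(\mathrm{e}^{-ty}-1+ty\right)
\end{equation}
and take the Gaussian average:
\begin{equation}\label{eqn:G}
{\cal G}=\frac34\int_0^\infty\frac{dt}{t^{5/2}}
   \left[\,\prod_{i=1}^5(1+\sigma_it)^{-1/2}-1+\frac t2\right] .
\end{equation}
We conclude that
$\beta_1^3K_3(0)\,{\cal G}\le\beta^3\le\beta_1^3K_3(1)\,{\cal G}$, that is,
\begin{equation}\label{eqn:refined}
0.74197\,{\cal G}^{1/3}\le\beta\le0.74493\,{\cal G}^{1/3} \, .
\end{equation}
This proves (\ref{eqn:main3}).  Single modes with $x=0$ and $x=1$ have the same
eigenvalues and attain the two ends.  No formula that uses only the spectrum
and the eigenvalues can therefore have a smaller worst-case relative error than
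the midpoint of (\ref{eqn:refined}).

If $\nu$ modes are equally excited, then $\nu|Z|^2$ is a $\chi^2$ variable with
$\nu$ degrees of freedom, and
\begin{equation}
{\cal G}=\frac{\sqrt\pi\,\Gamma(\frac{\nu+3}{2})}
              {\nu^{3/2}\,\Gamma(\frac\nu2)} \, .
\end{equation}
For $\nu=1,\ldots,5$, formula (\ref{eqn:main3}) gives $\beta\simeq0.743$,
$0.700$, $0.681$, $0.671$ and $0.665$.  The three patterns of \cite{Su:13} have
$\nu=1$, $2$ and $5$.

A circular binary provides an independent check.  It has $\nu=2$, and $Z$ is
always transverse to the orbital axis, so $x(Z)=0$.  The lower end of
(\ref{eqn:refined}) is then exact, and $\beta=0.69814$.  The horizon distance
is $\sqrt{5/2}\,r_*$, so the ratio of horizon to range is $2.2648$.  The
accepted value is $2.26478$ \cite{GWTC5}.

The matrix $\sigma$ also identifies the most detectable source for a given
network, provided the spectra $S_\alpha$ are proportional to one another.  In
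that case all detectors share the same $\sigma$, and $Y$ is linear in it.  The
convex function $\av{Y^{3/2}}_R$ is thus largest when $\sigma$ has rank one,
which is the case of a single mode $Q$.  For a single mode, $Y$ is $|P_mQ|^2$
times a function of the independent angle $\psi$, and this function is fixed by
the network and $n$.  Hence $\beta^3$ is $K_3(x)$ times a factor independent of
$Q$.  By (\ref{eqn:monotone}), in every such network the axisymmetric source
has the largest range among mass-quadrupole bursts with a given spectrum.

\subsection{Cosmological sources}

For a source at redshift $z$ and luminosity distance $d_L$, equation
(\ref{eqn:snr}) holds with $f$ the emitted frequency and with
$1/(r^2S_\alpha(f))$ replaced by \cite{FlHu:98}
\begin{equation}
W_\alpha(z,f)=\frac{(1+z)^3}{d_L^2\,S_\alpha(f/(1+z))} \, .
\end{equation}
Section~\ref{sec:snr} and (\ref{eqn:moments}) therefore apply at each redshift.
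For a broadband source, however, $Y$ now depends on $z$, because different
parts of the emission fall in the sensitive band.

Let $V_c$ be the comoving volume.  The observer-frame rate of bursts within
redshift $z$ is
\begin{equation}
{\cal V}(z)=\int_0^z\!dz'\,\frac{dV_c}{dz'}\,
            \frac{\dot{{\cal N}}(z')}{1+z'} \, ,
\end{equation}
where the rate density is continuous and positive.  We assume that there are
constants $0<s_-\le s_+$ with
\begin{equation}\label{eqn:slope}
\frac{2}{s_+}\le-\frac{\partial\ln W_\alpha}{\partial\ln{\cal V}}
   \le\frac{2}{s_-}
\end{equation}
for all detectors and emitted frequencies, out to a redshift at which all the
bursts being compared are below threshold.  The Euclidean case is $s_\pm=3$.
Condition (\ref{eqn:slope}) requires the SNR to fall with redshift, and can
fail near narrow lines in the noise.

Let $\dot N_\mathrm{iso}(\lambda)$ be the detection rate of isotropic
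unpolarized bursts with spectrum $\lambda\,dE_\mathrm{GW}/df$.  Fix $n$, and
let such a burst reach threshold at redshift $z_0$.  At $z_0$ the actual burst
has $\rho^2/\rdet^2=Y/\lambda\equiv y$.  Its $\rho^2$ is a positive linear
combination of the $W_\alpha$, and so obeys (\ref{eqn:slope}) as well.  The
redshift $z_1$ at which it reaches threshold thus has
${\cal V}(z_1)/{\cal V}(z_0)$ between $y^{s_-/2}$ and $y^{s_+/2}$.  With
$\eta=s_-/s_+$, put
\begin{equation}
\delta=\max_{y\ge0}\left(y^{s_-/2}-y^{s_+/2}\right)
      =(1-\eta)\,\eta^{\eta/(1-\eta)} \, ,
\end{equation}
where $\delta=0$ if $\eta=1$.  Then
\begin{equation}\label{eqn:sandwich}
y^{s_-/2}-\delta\le\frac{{\cal V}(z_1)}{{\cal V}(z_0)}
   \le y^{s_+/2}+\delta \, .
\end{equation}
Define $\lambda_-=\min(1,\kappa_{s_-})^{2/s_-}$ and
$\lambda_+=\max(1,\kappa_{s_+})^{2/s_+}$.  The redshift $z_0$ does not depend
on $R$, so we may apply (\ref{eqn:moments}) there.  It gives
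$\av{y^{s_-/2}}_R\ge1$ when $\lambda=\lambda_-$, and $\av{y^{s_+/2}}_R\le1$
when $\lambda=\lambda_+$.  Averaging (\ref{eqn:sandwich}) over $R$ and then
over the sky, we find for every mass-quadrupole burst
\begin{equation}\label{eqn:cosmo}
(1-\delta)\,\dot N_\mathrm{iso}(\lambda_-)\le\dot N
   \le(1+\delta)\,\dot N_\mathrm{iso}(\lambda_+) \, .
\end{equation}
Both sides are fixed by the energy spectrum.  When $s_-=s_+$ the bounds are
sharp for one detector, and for $s_\pm=3$ they reduce to (\ref{eqn:sharp}).  We
do not claim that they are sharp when $s_-<s_+$.  As an illustration, $s_-=2.7$
and $s_+=3$ give
$0.96\,\dot N_\mathrm{iso}(1)\le\dot N\le1.04\,\dot N_\mathrm{iso}(1.257)$.

\section{Example: A Broadband Burst}

Take a mass-quadrupole burst with the supernova-like energy
$E_\mathrm{GW}=10^{-8}M_\odot c^2$ and the threshold $\rdet=20$, as in
\cite{Su:13}.  Let the energy be spread evenly between $f_1=100$\,Hz and
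$f_2=1000$\,Hz.  For a single detector we use the model noise curve
$S=S_0(1+f^2/f_c^2)$, with $S_0^{1/2}=4\times10^{-24}\,\mathrm{Hz}^{-1/2}$ and
$f_c=500$\,Hz.  Equation (\ref{eqn:rstar}) becomes
\begin{equation}
\fl\quad
r_*^2=\frac{GE_\mathrm{GW}}{\pi^2c^3\rdet^2S_0(f_2-f_1)}
  \left[\frac1{f_1}-\frac1{f_2}
  -\frac{\arctan(f_2/f_c)-\arctan(f_1/f_c)}{f_c}\right] ,
\end{equation}
so $r_*=24.2$\,kpc.  With no further knowledge of the source, (\ref{eqn:main1})
places the range between $16.1$ and $18.1$\,kpc.  If the source is known to
excite three modes equally, (\ref{eqn:main3}) gives $16.5$\,kpc, whichever
three modes they are.  The narrowband rule (\ref{eqn:sutton}) was not designed
for such a source, and at the centre of the band it would give $7.4$\,kpc.

The bounds also remove the emission pattern from rate limits.  If no burst is
seen in an observing time $T_\mathrm{obs}$, then at $90\%$ confidence
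\begin{equation}
\dot{{\cal N}}\le\frac{2.3}{\frac43\pi(\biso r_*)^3\,T_\mathrm{obs}}
\end{equation}
for every nearby homogeneous population with the given spectrum, whatever its
polarization or multipole content.  By (\ref{eqn:sharp}), this limit is at most
$1.409$ times the limit for any particular randomly oriented mass-quadrupole
model.  These comparisons are made at a common $\rdet$.  In a real search the
threshold also depends on the time-frequency volume of the signal
\cite{AnBrCrFl:01}, and it must be calibrated separately.

\section*{References}

\begin{thebibliography}{11}

\bibitem{FiCh:93}
L.~S. Finn and D.~F. Chernoff.
\newblock Observing binary inspiral in gravitational radiation: One
  interferometer.
\newblock {\em Phys. Rev. D}, 47:2198, 1993.

\bibitem{Su:13}
P.~J. Sutton.
\newblock A rule of thumb for the detectability of gravitational-wave bursts.
\newblock arXiv:1304.0210, 2013.

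\bibitem{Ab:20}
B.~P. Abbott et~al.
\newblock Prospects for observing and localizing gravitational-wave transients
  with Advanced LIGO, Advanced Virgo and KAGRA.
\newblock {\em Living Rev. Relativ.}, 23:3, 2020.

\bibitem{FlHu:98}
\'E.~\'E. Flanagan and S.~A. Hughes.
\newblock Measuring gravitational waves from binary black hole coalescences.
  I. Signal to noise for inspiral, merger, and ringdown.
\newblock {\em Phys. Rev. D}, 57:4535, 1998.

\bibitem{OS:10}
R.~O'Shaughnessy, B.~Vaishnav, J.~Healy, and D.~Shoemaker.
\newblock Intrinsic selection biases of ground-based gravitational wave
  searches for high-mass BH-BH mergers.
\newblock {\em Phys. Rev. D}, 82:104006, 2010.

\bibitem{Sc:11}
B.~F. Schutz.
\newblock Networks of gravitational wave detectors and three figures of merit.
\newblock {\em Class. Quantum Grav.}, 28:125023, 2011.

\bibitem{Ch:21}
H.-Y. Chen, D.~E. Holz, J.~Miller, M.~Evans, S.~Vitale, and J.~Creighton.
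\newblock Distance measures in gravitational-wave astrophysics and cosmology.
\newblock {\em Class. Quantum Grav.}, 38:055010, 2021.

\bibitem{Th:80}
K.~S. Thorne.
\newblock Multipole expansions of gravitational radiation.
\newblock {\em Rev. Mod. Phys.}, 52:299, 1980.

\bibitem{LiSo:14}
E.~H. Lieb and J.~P. Solovej.
\newblock Proof of an entropy conjecture for Bloch coherent spin states and its
  generalizations.
\newblock {\em Acta Math.}, 212:379, 2014.

\bibitem{GWTC5}
A.~G. Abac et~al.
\newblock GWTC-5.0: An introduction to version 5.0 of the Gravitational-Wave
  Transient Catalog.
\newblock arXiv:2605.27223, 2026.

\bibitem{AnBrCrFl:01}
W.~G. Anderson, P.~R. Brady, J.~D.~E. Creighton, and \'E.~\'E. Flanagan.
\newblock Excess power statistic for detection of burst sources of
  gravitational radiation.
\newblock {\em Phys. Rev. D}, 63:042003, 2001.

\end{thebibliography}

\end{document}
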